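\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\title{Three-dimensional monopole-free CP$^{N-1}$ models:\\
Proof of a first-order transition driven by field-length fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional monopole-free (MF) CP$^{N-1}$ model in which the
length of the scalar field takes two values, $1$ and $a<1$. For every $N\ge2$ we
prove that the model has a first-order transition, for an explicit range of
weights of the two lengths, as soon as $N\ln^2a$ exceeds an absolute constant.
We compute the transition point and the latent heat, which is of order $1-a$.
If $N$ is large at fixed $a$, or $a$ is small at fixed $N$, we also prove that
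the SU($N$) symmetry breaks exactly at this point: correlations decay
exponentially on one side, and there is long-range order on the other.
Arbitrarily weak length fluctuations can therefore make the ordering transition
discontinuous at finite $N$. Long-range order follows from an infrared bound
that needs only reflections in planes of sites.
\end{abstract}

\section{Introduction}

Removing the monopoles from a three-dimensional U(1) gauge model changes its
ordering transition. The nature of the resulting transition is a central
question in the theory of deconfined criticality \cite{SBSVF,MV}. Lattice
gauge-Higgs models are reviewed in Ref.~\cite{review}.

Pelissetto and Vicari \cite{PV} introduced the monopole-free (MF) CP$^{N-1}$
model and found an apparently continuous transition for $N=25$. Bonati,
Pelissetto and Vicari \cite{BPV} then let the length of the scalar field
fluctuate. They used a quartic potential for $N=2$ and $25$, and a model with
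two allowed lengths, $1$ and $a$, for $N=25$. Their data favor first-order
transitions, which for $N=25$ weaken together with the length fluctuations. The
evidence comes from lattices of size $L\le80$. As far as we know, the order of
the transition has not been established for any of these MF models.

The closest rigorous results concern annealed vacancies \cite{CKS}. Chayes,
Shlosman and Zagrebnov \cite{CSZ} proved that the magnetization of diluted
O($n$) models jumps at low temperature. This corresponds to $a=0$ without gauge
fields. Van Enter and Shlosman \cite{ES} proved first-order transitions in spin
and gauge models whose interaction has a narrow, deep minimum. Two new
difficulties arise here. For $a$ close to $1$, both competing phases are nearly
critical. Moreover, the usual infrared bound \cite{FSS} uses reflections in
planes that bisect links. Across such a plane the no-monopole condition acts
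through a kernel that is not positive definite.

In this paper we prove that the two-length MF model of Ref.~\cite{BPV} has a
first-order transition, for suitable weights of the two lengths, whenever
$N\ln^2a$ is large. This includes $N=2$ and $N=25$ with small $a$, and every
$a<1$ with large but finite $N$. The latent heat is proportional to $1-a$, which
gives a quantitative form of the trend reported in Ref.~\cite{BPV}. The result
does not cover the quartic potential or the particular parameters simulated
there.

The coexistence argument follows the general scheme of Refs.~\cite{KS,CKS}. The
combination of chessboard estimates and random walks at large $N$ is due to
Kupiainen \cite{Kup}. The new ingredients are a free-energy bound for nonuniform
lengths whose error does not grow with $N$, a decay estimate valid up to
coexistence, and an infrared bound compatible with the constraint.

Sections~\ref{s:model} and \ref{s:obs} introduce the model and the observables.
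Section~\ref{s:res} states and proves the results, and Sec.~\ref{s:con}
discusses their scope.

\section{The model}\label{s:model}

We use a periodic cubic lattice with $V=L^3$ sites, where $L$ is a multiple of
$4$. The scalar field is $w_x=\sqrt{r_x}\,z_x$, with $z_x$ a unit vector in
$\mathbb C^N$. A site is \emph{long} if $r_x=1$ and \emph{short} if $r_x=a^2$,
and $n$ is the fraction of short sites. The links carry phases
$\sigma_{xy}=\bar\sigma_{yx}=e^{i\theta_{xy}}$. Let $F_p$ be the plaquette angle
reduced to $[-\pi,\pi)$. Following Ref.~\cite{DGT}, set $\chi(\sigma)=1$ if the
outward sum of $F_p$ vanishes on every cube, and $\chi(\sigma)=0$ otherwise.
The model is
\begin{equation}
H=-2N\sum_{\langle xy\rangle}\re\,(\bar w_x\cdot\sigma_{xy}w_y),\qquad
Z=\sum_{\{r\}}\alpha^{nV}\int dz\,d\sigma\,\chi(\sigma)\,e^{-\beta H},
\label{model}
\end{equation}
with normalized uniform measures $dz$ and $d\sigma$. The parameters $a$ and
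$\alpha$ are those of Ref.~\cite{BPV}. We write
\begin{equation}
\alpha=e^{Nh},\qquad \delta=\ln(1/a^2),\qquad \gamma^2=\frac{1+\delta}{N\delta^2}.
\end{equation}
Thus $\gamma$ is small precisely when $N\delta^2$ is large.

Put $K_x=\beta r_x$. Let $J_{xy}=\sqrt{K_xK_y}$ for nearest neighbors and
$J_{xy}=0$ otherwise. For a real symmetric matrix $B$ supported on the diagonal
and the links, $B_\sigma$ is obtained by multiplying each link entry by
$\sigma_{xy}$. Then $-\beta H=N\bar zJ_\sigma z$. We denote the integral in
Eq.~(\ref{model}) by $Z[K]$, for arbitrary positive $K_x$.

Given the variables on two opposite planes of sites, the two halves of the
torus are independent and their laws are mirror images, since no cube crosses
these planes. The model is therefore reflection positive in planes of sites,
and the \emph{chessboard estimate} holds \cite{FILS,Biskup}. To state it, tile
the torus with cubes of side $s=1$ or $2$. For a function $X\ge0$ on one tile,
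let $\Theta_iX$ be its copy reflected into tile $i$. Then, for any set $S$ of
tiles,
\begin{equation}
\Big\langle\prod_{i\in S}\Theta_iX_i\Big\rangle\le\prod_{i\in S}\|X_i\|,\qquad
\|X\|=\Big\langle\prod_{{\rm all}\ i}\Theta_iX\Big\rangle^{s^3/V},
\end{equation}
and $\|\cdot\|$ is subadditive. The \emph{block} of $x$ is the cube of side $2$
centered at $x$. We write $1_x^+$ ($1^-_x$) for the indicator that all its sites
are long (short). A cube or block containing both lengths is \emph{mixed}.

The transfer matrix is symmetric, so $V^{-1}\ln Z$ is nonincreasing in each even
side length of the torus. Hence it converges as $L\to\infty$.

Throughout, $L$ is taken large after all other parameters are fixed. ``With high
probability'' means with probability tending to $1$ as $L\to\infty$. The letters
$c,C$ denote positive absolute constants that may change from line to line.

\section{The observables}\label{s:obs}

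Let $e=-H/(NV)$. The specific heat is $C_H=V\Var e$, and the latent heat
$\Delta_h$ is the jump of $\langle e\rangle$ in infinite volume. Order is
measured by
\begin{equation}
Q_x=w_xw_x^\dagger-\frac{r_x}{N},\qquad G(x)=\langle\Tr Q_0Q_x\rangle,\qquad
\mu_2=\frac1{V^2}\sum_{x,y}\Tr Q_xQ_y .
\end{equation}
For $N=2$ we also use the quadrupole $q_x^{ij}=s^i_xs_x^j-\delta^{ij}/3$, where
$s_x^i=\bar z_xT^iz_x$ and $T^i$ are the Pauli matrices. For $N\ge3$ we set
$q_x=Q_x/r_x$. For any tensor field $O$, let $G_O(x)=\langle O_0\cdot O_x\rangle$,
with Fourier transform $\widetilde G_O(p)$. The local field and the local energy
are
\begin{equation}
v_x=\sum_y(J_\sigma)_{xy}z_y,\qquad u_x=\re\,\bar z_x\cdot v_x .
\end{equation}

The results are expressed through the free energy of the spherical model. Let
$\hat p_\mu=2\sin(p_\mu/2)$, and let $\int_p$ denote the average over the
Brillouin zone. Define
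\begin{equation}
\varphi_m(K)=(6+m)K-1-\ln K-\int_p\ln(\hat p^2+m),\qquad
g(K)=\min_{m\ge0}\varphi_m(K).
\end{equation}
The minimizer $m(K)$ vanishes for $K\ge K_c=\int_p\hat p^{-2}=0.2527\ldots$ For
$K<K_c$ it solves $K=\int_p(\hat p^2+m)^{-1}$. This equation gives
$K_c-K\le C\sqrt m$ and, by the Cauchy--Schwarz inequality, $d(1/K)/dm\ge1$.
Since $g'=6+m-1/K$, we obtain for $K\le K_c$
\begin{equation}
c(K_c-K)^2\le m(K)\le\frac1K-\frac1{K_c},\qquad
0\le\varphi_0(K)-g(K)\le\frac12\ln^2\frac{K_c}K .
\label{sph}
\end{equation}
Using $m(K)$ as a trial value, for all $K$ and $|\tau|\le1/2$ we have
\begin{equation}
g(K+\tau K)\le g(K)+\tau Kg'(K)+\tau^2 .
\label{taylor}
\end{equation}

We work in the intervals
\[
I=[K_ca^{-1.6},K_ca^{-1.9}]\ \subset\ I'=[K_ca^{-1.5},K_ca^{-2}],
\]
where $a^2\beta\le K_c<\beta$. Define
\begin{gather*}
f=\max\{g(\beta),\,g(a^2\beta)+h\},\qquad D=\beta(1-a)^2,\\
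e_+=6-1/\beta,\qquad e_-=a^2[6+m(a^2\beta)]-1/\beta,\qquad e_c=6-1/K_c>2 .
\end{gather*}
The numbers $e_\pm$ are the $\beta$-derivatives of the two branches of $f$. Note
that $D=4a\beta\sinh^2(\delta/4)$, and that $e_-\le a^2e_c$ by Eq.~(\ref{sph}).
On $I'$ it follows that
\begin{gather}
D\ge\delta^2/16,\qquad 1+\delta\le16\gamma^2ND,\qquad
(\varphi_0-g)(a^2\beta)\le D/2,\label{window}\\
e_-+2(1-a)\le e_c\le e_+-2(1-a),\qquad e_+-e_-\le12(1-a).\label{gap}
\end{gather}

\section{Results}\label{s:res}

\subsection{Phase behavior of the two-length model}

\begin{theorem}
There is an absolute constant $\gamma_0>0$ with the following property. Let
$N\ge2$ and $0<a<1$ satisfy $\gamma\le\gamma_0$. Choose any
$\beta_0\in[K_ca^{-1.7},K_ca^{-1.8}]$ and set
$\ln\alpha=N[g(\beta_0)-g(a^2\beta_0)]$. Then there is a point $\beta_t$ in the
interior of $I$, with $|\beta_t/\beta_0-1|\le C\gamma^2(1-a)$, such that the
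following holds for $\beta\in I$.

{\rm(a)} With high probability, $n\ge1-C\gamma$ if $\beta<\beta_t$, and
$n\le C\gamma$ if $\beta>\beta_t$. The transition at $\beta_t$ is of first
order, with
\[
\Delta_h=\big[6(1-a^2)-a^2m(a^2\beta_t)\big]\,[1+O(\gamma)],\qquad
3(1-a)\le\Delta_h\le13(1-a),
\]
and $\liminf_L V^{-1}\max_\beta C_H\ge(1-C\gamma)\Delta_h^2/4$.

{\rm(b)} If also $N\delta^4\ge C\ln N$, then for all $\beta<\beta_t$
\[
|G(x)|\le CN^2(1-a)^{-1}e^{-c(1-a)|x|}+o(1)
\]
as $L\to\infty$, uniformly in $x$. In particular $\langle\mu_2\rangle\to0$.

{\rm(c)} After $L\to\infty$, let either $N\to\infty$ at fixed $a$, or $a\to0$ at
fixed $N\ge3$. Then, uniformly in $\beta>\beta_t$,
\[
\langle\mu_2\rangle-(1-1/N)(1-K_c/\beta)^2\to0 .
\]
For $N=2$ and $a\to0$, one has instead
$\langle|V^{-1}\sum_xq_x|^2\rangle\to2/3$, uniformly in $\beta>\beta_t$.
\end{theorem}

The condition in (b) holds in both limits of (c). Thus, for every $a<1$ and
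$N\ge N_0(a)$, and for every $N\ge2$ and $a\le a_0(N)$, the system jumps at
$\beta_t$ from a phase with exponentially decaying $G$ to one with broken
SU($N$) symmetry. Section~\ref{s:weak} shows that the scale $N\delta^2\sim1$ is
optimal for the jump of $n$.

\subsection{The free energy for given lengths}

Let $Z(B,B')$ be defined as $Z[K]$, with $J$ replaced by $B$ for the first
component of $z$ and by $B'$ for the other components.

\begin{lemma}\label{l:up}
Let $B,B'$ be positive on links. Let $M$ be a diagonal matrix such that $M-B$
and $M-B'$ are positive definite, with diagonal and link entries of modulus
between $e^{-C(1+\delta)}$ and $e^{C(1+\delta)}$. Then
\[
\ln Z(B,B')\le N\Tr(M-1)-\ln\det(M-B)-(N-1)\ln\det(M-B')-V\ln N+C(1+\delta)V .
\]
For some $\kappa\ge e^{-C(1+\delta)}$, this remains true if the integrand is
multiplied by $\exp[N\kappa\sum_p(1-\cos F_p)]$.
\end{lemma}

\begin{proof}
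Fix $\sigma$. Take a complex Gaussian field $W$ with inverse covariance
$N(M-B)_\sigma$ for the first component and $N(M-B')_\sigma$ for the others. Let
$\rho$ be the joint density of the variables $|W_x|^2$ at $(1,\dots,1)$. In
polar coordinates one finds that the $z$ integral equals
\[
\rho\,[\Gamma(N)/N^N]^V\,e^{N\Tr M}\,[\det(M-B)_\sigma]^{-1}\,[\det(M-B')_\sigma]^{1-N}.
\]
Given the other sites, $|W_x|^2$ is a mixture of shifted gamma variables with
shape at least $N-1$ and rate $N(M-B')_{xx}$. Hence
$\rho\le\prod_xC\sqrt N(M-B')_{xx}$. The factors $\sqrt N$ cancel against
$\Gamma(N)/N^N\le Ce^{-N}/\sqrt N$.

Now expand $-\ln\det$ around the diagonal, as in the diamagnetic inequality
\cite{BFSei}. This gives a convergent sum over closed walks, each with a
positive weight times its phase. Keeping only the plaquettes in the difference
from $\sigma=1$, we get
\[
\det(M-B)_\sigma\ge\det(M-B)\exp\Big[2\kappa\sum_p(1-\cos F_p)\Big]
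\]
with $\kappa=e^{-C(1+\delta)}$, and likewise for $B'$. Use half of this exponent
to absorb the extra factor, and bound $\chi$ by $1$. Keep only the plaquettes
parallel to the third axis, omitting one layer. Their $2V(1-1/L)$ angles are
independent and uniform, and each gives a factor at most $C(N\kappa)^{-1/2}$.
\end{proof}

\begin{lemma}
Suppose $|\ln K_x|\le C(1+\delta)$ and $0\le m\le e^{C(1+\delta)}$. Put
$\Phi[K]=\ln Z[K]+V\ln N$. Then
\begin{align}
\Phi[K]&\le N\sum_x\varphi_m(K_x)+C(1+\delta)V,\label{U1}\\
\Phi[K]&\le N\sum_x\varphi_0(K_x)-N\sum_{\langle xy\rangle}\big(\sqrt{K_x}-\sqrt{K_y}\big)^2
+C(1+\delta)V,\label{U2}\\
\Phi[K]&\ge NVg(K)-C(1+\delta)V\qquad\text{if }K_x\equiv K.\label{Lo}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{U1}), use Lemma~\ref{l:up} with $B=B'=J$ and $M_x=(6+m)K_x$. Then
$M-J=\sqrt K(m-\Delta)\sqrt K$, where $\Delta$ is the lattice Laplacian. The case
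$m=0$ follows by continuity.

For (\ref{U2}), take $M_x=\sum_yJ_{xy}+\delta_{x0}$, so that
$\Tr M=6\sum K_x-\sum(\sqrt{K_x}-\sqrt{K_y})^2+1$. By the matrix-tree theorem,
$\det(M-J)$ is the sum of $\prod J_{xy}$ over the $\mathcal T$ spanning trees. A
uniform tree contains each link with probability $(V-1)/3V$. Jensen's inequality
therefore gives $\ln\det(M-J)\ge\ln\mathcal T+(1-1/V)\sum\ln K_x$. Finally,
$V^{-1}\ln\mathcal T\to\int_p\ln\hat p^2$.

For (\ref{Lo}), let $\Omega$ be the set where all $|\theta_{xy}|\le\theta_0<\pi/4$.
It contains no monopoles. A random gauge transform of any given $\sigma$ lies in
$\Omega$ with probability at most $(\theta_0/\pi)^{V-1}$, as one sees on a
spanning tree. By gauge invariance,
\begin{equation}
Z[K]\ge(\theta_0/\pi)^{2V+1}\,\frac1{|\Omega|}\int_\Omega d\sigma\int dz\,
e^{N\bar zJ_\sigma z}.
\label{orbit}
\end{equation}
We apply the Gibbs variational inequality. The trial law has $\sigma$ uniform on
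$\Omega$ and $z_x=W_x/|W_x|$. The components of $W$ are independent complex
Gaussian fields with covariance $\Sigma=[K(m_L-\Delta)]^{-1}$, where $m_L>0$ is
fixed by $\Sigma_{xx}=1$. Relative entropy decreases under the map $W\mapsto z$,
so that of $z$ with respect to $dz$ is at most $-N\ln\det\Sigma$.

The nearest-neighbor covariance $s\in[0,1]$ satisfies $6Ks=(6+m_L)K-1$, so
$6K(1-s)\le1$. Expand $W/|W|$ in Hermite polynomials and use $1-s^k\le k(1-s)$.
The mean square gradient of this map, for a standard Gaussian vector in
$\mathbb R^{2N}$, is $(2N-1)/(2N-2)$. Thus
\[
\mathbb E\,\bar z_x\cdot z_y\ge1-(1-s)\frac{2N-1}{2N-2}.
\]
Averaging the phases costs at most $NK\theta_0^2$ per site. With
$\theta_0^{-2}=4N(1+K)$, the mean exponent is therefore at least
$V(6NKs-2)$. This gives (\ref{Lo}) with $g$ replaced by $\varphi_{m_L}$, in which
$\int_p$ is a momentum sum. For any $\eta>0$, that sum is at most
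$\int_p\ln(\hat p^2+m_L+\eta)+o(1)$. So the expression is at least
$g(K)-\eta K-o(1)$.
\end{proof}

In particular, for $\beta\in I'$ and any $h$,
\begin{equation}
V^{-1}\ln Z\ge Nf-\ln N-C(1+\delta).
\label{Zlow}
\end{equation}
We will also need two bounds on the local energy. For $|\tau|\le1/2$,
\begin{equation}
\begin{aligned}
\ln\big\langle1^+_x\,e^{2N\tau(u_x-6K_x+1)}\big\rangle&\le CN\beta\tau^2+C(1+\delta),\\
\ln\big\langle e^{2N\tau(u_x-6K_x+1)}\big\rangle&\le CN\beta\tau^2+C(1+\delta)+4ND .
\end{aligned}
\label{tilt}
\end{equation}
To obtain them, apply the chessboard estimate with $s=2$. The factors
$e^{2N\tau u_x}$ multiply $K_x$ by $(1+\tau)^2$ on a sublattice of spacing $2$.
This raises $\varphi_0(K_x)$ by at most $2\tau(6K_x-1)+(6K_x+2)\tau^2$. Now use
(\ref{U1}) with $m=0$ and (\ref{Zlow}). For the second bound, sum over the $2^V$
length patterns and use (\ref{window}).

\subsection{The discontinuity: proof of (a)}\label{s:a}

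Let $\beta\in I'$ and let $h$ be arbitrary. Each of the 254 mixed patterns on a
unit cube has at least three edges joining different lengths. After repeated
reflection there are at least $3V/4$ such links. By (\ref{U2}), (\ref{Zlow}) and
(\ref{window}),
\begin{equation}
\|1_{\rm mixed}\|\le254\exp\big[\tfrac12ND-\tfrac34ND+C(1+\delta)\big]\le e^{-ND/8}
\label{mixed}
\end{equation}
if $\gamma_0$ is small. Call $x$ a \emph{defect} if its block is mixed. Such a
site is a corner of a mixed cube, so for every set $S$ of sites
\begin{equation}
\Pr(\text{all sites of $S$ are defects})\le\epsilon^{|S|},\qquad\epsilon=e^{-cND}.
\label{peierls}
\end{equation}

Join defects at distance $1$ in the maximum norm. At most $C^s$ connected sets
of $s$ sites contain or surround a given site. Hence, with high probability, no
component has more than $\ln^2L$ sites. On this event, fill the holes of each
component and call the maximal filled sets \emph{islands}. The remaining sites
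form the \emph{sea}. The outer boundary of each island is connected \cite{Timar},
so the sea is connected and all its sites have the same length.

By (\ref{peierls}), $k$ randomly chosen sites all lie in islands with
probability at most $(C\epsilon)^k+o(1)$. Since $k$ is arbitrary, with high
probability the islands cover a fraction at most $2C\epsilon$ of the lattice.
In particular,
\begin{equation}
\min(n,1-n)\le C\epsilon\quad\text{with high probability.}
\label{bimodal}
\end{equation}

Let $P(\beta,h)=\lim_L(V^{-1}\ln Z+\ln N)/N$, a convex function. By
(\ref{mixed}), one of the two uniform patterns has norm at least $1/3$. Together
with (\ref{U1}) and (\ref{Zlow}), this gives
\begin{equation}
|P-f|\le C(1+\delta)/N\le C\gamma^2D .
\label{P}
\end{equation}
For $\beta\in I$ and $\tau=\pm\gamma(1-a)$, shift $(\beta,h)$ by
$\tau\beta\,(1,\,e_+-e_-)$. The new value of $\beta$ lies in $I'$. By
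(\ref{taylor}), $f$ increases by at most $\tau\beta e_++\tau^2$. So every
subgradient $(e,n)$ of $P$ satisfies
$\tau\beta[e+n(e_+-e_-)-e_+]\le\tau^2+C\gamma^2D$, that is,
\begin{equation}
|e-(1-n)e_+-ne_-|\le C\gamma(1-a).
\label{line}
\end{equation}
By the exponential Markov inequality, the random pair $(e,n)$ concentrates on the
set of subgradients. This also holds along a convergent sequence $\beta_L$. So
(\ref{line}) holds for the random pair with high probability.

Now fix $h$ as in the theorem. Where $\partial_\beta P$ exists, $e$ converges to
it in probability. By (\ref{bimodal}) and (\ref{line}), $\partial_\beta P$ is
then within $C\gamma(1-a)$ of $e_-$ or of $e_+$. By (\ref{gap}), the two
alternatives lie on opposite sides of the constant $e_c$. Since
$\partial_\beta P$ is nondecreasing, there is a point $\beta_t\in I$ with the
first alternative to its left and the second to its right. One-sided limits
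extend this to points where $P$ is not differentiable. Equation~(\ref{line})
then gives the bounds on $n$.

Between $\beta_t$ and $\beta_0$, the derivatives of $P$ and $f$ lie on opposite
sides of $e_c$ and differ by at least $2(1-a)$. Thus (\ref{P}) gives
$|\beta_t-\beta_0|\le C\gamma^2\beta_0(1-a)$, and $\beta_t$ is interior to $I$.
The jump there is $\Delta_h=e_+-e_-+O(\gamma(1-a))$, as claimed.

By continuity there are $\beta_L\to\beta_t$ with $\langle n\rangle=1/2$. At these
points $\Var n\ge1/4-C\epsilon$ by (\ref{bimodal}), and (\ref{line}) gives the
bound on $C_H$. \qed

\subsection{The disordered side: proof of (b)}

In this subsection $K=a^2\beta$ and $m=m(K)$. By (\ref{sph}), $m\ge c(1-a)^2$
on $I$.

\paragraph{Reduction to one component.}
Write $z_x=(\phi_x,\psi_x)$ with $\phi_x\in\mathbb C$. Let $B=d+J$, where $d$ is
diagonal and $d_x=\sum_yJ_{xy}$. Then $B_\sigma\ge0$, and replacing $J$ by $B$
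changes the weight by a factor that depends only on the lengths. Write
\[
e^{N\bar\psi B_\sigma\psi}=\mathbb E\exp\Big(2N\re\sum_x\bar\zeta_x\cdot\psi_x\Big),
\]
with $\zeta$ Gaussian of covariance $B_\sigma/N$. Averaging over the direction of
$\psi_x$ gives the factor
\[
\sum_{k_x\ge0}\frac{(N-2)!\,(N^2|\zeta_x|^2|\psi_x|^2)^{k_x}}{k_x!\,(N-2+k_x)!}.
\]
We keep $\zeta$ and $k$ as random variables. Given $(r,\sigma,\zeta,k)$, the
field $\phi$ has density proportional to
\begin{equation}
e^{N\bar\phi B_\sigma\phi}\prod_x\frac{(1-|\phi_x|^2)^{j_x}}{j_x!},\qquad
j_x=N-2+k_x,\quad|\phi_x|\le1 .
\label{one}
\end{equation}
Let $\Gamma_\sigma(x)$ be the mean of $\phi_0\bar\phi_x$ in this measure, and let
$\Gamma(x)$ be the same mean with $\sigma$ replaced by $1$.

The Messager--Miracle-Sol\'e--Pfister argument \cite{MMP} gives
$|\Gamma_\sigma|\le\Gamma\le1$. We recall it, since the moduli vary here.
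Duplicate the system, and write the phases of the two copies as $\omega-\omega'$
and $\omega+\omega'$. Each link term of the exponent, and the difference of the
two observables, has the form
\[
(X\pm X')\cos t\cos t'+(X\mp X')\sin t\sin t' .
\]
Here $X,X'$ are products of two moduli, and $t,t'$ are the same affine function
of $\omega$ and of $\omega'$. After expanding the exponential, the angular
integrals are squares. The radial integrals are nonnegative by Ginibre's
argument \cite{Gin}.

By SU($N$) symmetry, $G(x)=(N^2-1)\langle Q_0^{12}Q_x^{21}\rangle$. Inserting a
component of $\psi_x$ amounts to differentiating the site factor with respect to
$\zeta_x$. This produces a factor that does not depend on $\phi$ and has modulus
at most $k_x/(N|\zeta_x|)$. Given $\zeta$ and $\phi$, the $k_x$ are independent,
and $k_x(k_x+N-2)$ has mean $N^2|\zeta_x|^2|\psi_x|^2$. So each such factor has
conditional second moment at most $1$. For $x\ne0$ it follows that
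\begin{equation}
|G(x)|\le N^2\langle\Gamma(x)\rangle^{1/2}.
\label{GG}
\end{equation}

\paragraph{Sites with small $k_x$ are rare.}
We now also call $x$ a defect if $1_x^-=1$ and $N-1+k_x<N(12+m/4)K$. If
$K\le1/48$ this never happens, because $mK\le1$.

Suppose $K>1/48$, so that $\delta\le C$. Put $\tau=m/(24+2m)$. Inserting
$(1-\tau)^{k_x}$ is equivalent to replacing $\psi_x$ by $\sqrt{1-\tau}\,\psi_x$
in $\bar\psi B_\sigma\psi$. On a sublattice of spacing $2$, these insertions are
therefore block functions of the original variables, and the chessboard estimate
applies.

Let $t_x=1-\tau$ on the sublattice and $t_x=1$ elsewhere. With all sites short,
we must bound $Z(J,B')$, where $B'=\sqrt t\,(6K+J)\sqrt t-6K$. Choose
$M=(12+m)Kt-6K$. Then
\[
M-B'=K\sqrt t\,(m-\Delta)\sqrt t,\qquad M-J\ge\tfrac12K(m-\Delta).
\]
For any subset $S$ of the sublattice, Lemma~\ref{l:up} and (\ref{Zlow}) give
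\[
\Big\langle\prod_{x\in S}1^-_x(1-\tau)^{N-1+k_x}\Big\rangle
\le e^{|S|\,[C-N(12+m)K\tau]} .
\]
Use Markov's inequality and $-\ln(1-\tau)\le\tau+\tau^2$. Each new defect in $S$
then costs a factor $e^{C-NKm\tau/4}\le Ce^{-cN\delta^4}$. There are eight
sublattices and two kinds of defects. So for $K>1/48$, (\ref{peierls}) holds for
the enlarged set of defects with $\epsilon=Ce^{-cN\delta^4}$.

Define the islands and the sea from the enlarged set. For $\beta<\beta_t$, part
(a) and the bound on the volume of the islands show that the sea is short with
high probability.

\paragraph{Random walks.}
Let $\mathcal Z_j$ be the integral of (\ref{one}) at $\sigma=1$. We integrate by
parts repeatedly, as in Ref.~\cite{BFS}, using
$\phi(1-|\phi|^2)^j/j!=-\partial_{\bar\phi}(1-|\phi|^2)^{j+1}/(j+1)!$. This gives
\[
\mathcal Z_j\,\Gamma(x)=\sum_{\omega:0\to x}\ \prod_{(yy')\in\omega}(NB_{yy'})\
\mathcal Z_{j+\nu(\omega)} .
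\]
Steps may stay at the same site, and $\nu_y(\omega)$ counts the visits to $y$.
The remainder vanishes because of the factorials. We use two facts, both valid
for any $j'\ge j$:
\begin{itemize}
\item An additional visit to $y$ multiplies $\mathcal Z_{j'}$ by at most
$1/(j_y+1)$.
\item The sum over all walks between two given sites, started from $j'$, is at
most $\mathcal Z_{j'}$, because $|\phi|\le1$.
\end{itemize}

Cut each walk at its first entry into an island and at its last visit to that
island. Repeat with the rest of the walk. The islands selected in this way are
distinct. Apply the first fact to the pieces in the short sea. Each visit,
together with the next step, costs at most $12/(12+m/4)$ times the transition
probability of a lazy simple random walk. Take $\lambda=c(1-a)$ with $c$ small.
Under one step of that walk, $e^{\pm\lambda x_\mu}$ gains at most a factor
$1+\lambda^2$ on average. Hence the sum over one sea piece, weighted by
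$e^{\lambda|\text{displacement}|}$ in the maximum norm, is at most
$C\lambda^{-2}$.

Apply the second fact to the remaining pieces, one at a time. The step that
leaves an island costs at most $6N\beta$. An island generated by $s$ defects has
diameter at most $s$ and at most $s^3$ exit sites. Distinct islands have disjoint
sets of defects. Summing over them with (\ref{peierls}), we find
\[
\sum_xe^{\lambda|x|}\big\langle\Gamma(x)\,1_{\rm short\ sea}\big\rangle
\le C\lambda^{-2}\sum_{l\ge0}\big(CN\beta\lambda^{-2}\epsilon\big)^l .
\]
If $K\le1/48$, then $1-a\ge c$ and the ratio of the series is at most
$CNDe^{-cND}$. Otherwise it is at most $CN^{3/2}e^{-cN\delta^4}$. Under our
hypotheses it is below $1/2$ in both cases. Equation~(\ref{GG}) now gives (b).
\qed

\subsection{The ordered side: proof of (c)}

\paragraph{An infrared bound.}
Let $\mathcal L_{ij}$ be the rotation generators of the unit sphere in
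$\mathbb R^{2N}$. Let $\mathcal D$ be a symmetric quadratic form in these
generators that commutes with $z\mapsto e^{i\omega}z$. Define $b$ by
\[
\mathcal D\,e^{2N\re\bar z\cdot v}=4N^2\beta\,b(z,v)\,e^{2N\re\bar z\cdot v}.
\]
For $N\ge3$ take $\mathcal D=\sum T_{ik}\mathcal L_{ij}\mathcal L_{kj}$, where $T$
runs over the real forms of traceless Hermitian matrices. For $N=2$ take the
traceless symmetric products of the three SU(2) generators. Put
$v_\perp=v-z\re\bar z\cdot v$. Direct differentiation shows that $\beta b$ is the
traceless part of
\begin{equation}
\begin{cases}
|v_\perp|^2zz^\dagger+v_\perp v_\perp^\dagger-\dfrac{N-1}{2N}(zv^\dagger+vz^\dagger),&N\ge3,\\[2mm]
\operatorname{Im}(\bar zT^iv)\operatorname{Im}(\bar zT^jv),&N=2.
\end{cases}
\label{b}
\end{equation}
On a function of $\re\bar z\cdot z'$, rotating $z$ is equivalent to rotating $z'$
in the opposite sense. Therefore $b(z_x,J_{xy}\sigma_{xy}z_y)$ is symmetric in $x$
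and $y$, whatever the two lengths are. We denote it by $b_{x,\mu}$ when
$y=x+\hat\mu$.

Fix $\mu$, and let $v_x^\pm$ be the contributions of $x\pm\hat\mu$ to $v_x$. Put
\[
O_x=b_{x,\mu}-b_{x-\hat\mu,\mu},\qquad
\eta_x^\pm=b(z_x,v_x^\pm)-b(z_x,v_x-v_x^\pm).
\]

\begin{lemma}\label{l:ir}
For all $p$, $\ \hat p_\mu^2\,\widetilde G_{b_\mu}(p)\le80\,\langle|\eta_0^+|^2\rangle$.
\end{lemma}

\begin{proof}
Given all other variables, $z_x$ has density proportional to
$e^{2N\re\bar z\cdot v_x}$, since the constraint does not involve $z$. Split this
density into the factors with $v_x^\pm$ and $v_x-v_x^\pm$. As $\mathcal D$ is
self-adjoint, $\eta^\pm_x$ has conditional mean zero. Thus $\eta^\pm_x$ and
$\eta^\pm_y$ are orthogonal unless $x$ and $y$ coincide or are neighbors.

Let $O(t)$ and $\eta^\pm(t)$ be the sums over the plane $x_\mu=t$ with weights
$e^{ip_\perp\cdot x}$. The variable $X=O(0)-\eta^+(0)$ depends only on the half
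$x_\mu\le0$, and its mirror image is $X'=-O(0)-\eta^-(0)$. Reflection positivity
gives $\|X-X'\|_2\le\|X+X'\|_2$. Hence
\[
\|O(0)\|_2\le\|\eta^+(0)\|_2+\|\eta^-(0)\|_2 .
\]
So $R(t)=L^{-2}\langle\overline{O(0)}\cdot O(t)\rangle$ satisfies
$R(0)\le20\langle|\eta^+_0|^2\rangle$.

For even $t\ne0$, reflection in the plane $t/2$ maps $O(0)$ to $-O(t)$, so
$R(t)\le0$. The Fourier transform
$\widetilde R(p_\mu)=\hat p_\mu^2\widetilde G_{b_\mu}(p)$ is nonnegative, and
\[
\widetilde R(p_\mu)+\widetilde R(p_\mu+\pi)=2\sum_{t\ \rm even}R(t)e^{ip_\mu t}.
\]
Setting $p_\mu=0$ shows that the sum of $|R(t)|$ over even $t\neq0$ is at most
$R(0)$. Therefore $\widetilde R\le4R(0)$.
\end{proof}

\paragraph{From link variables to the order parameter.}
Lemma~\ref{l:ir} controls a different observable in each direction. We combine
the three as follows. Take any sequence of parameters as in (c), with $L$
growing fast enough. We show below that, along a subsequence:
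\begin{itemize}
\item[(i)] $\langle|\eta^+_0|^2\rangle$ stays bounded;
\item[(ii)] $G_q(x)$ converges pointwise to a function with a limit $\ell$ at
infinity;
\item[(iii)] for some $b_*\ne0$, the two-point functions of $b_{x,\mu}-b_*q_x$
converge pointwise to functions that vanish at infinity.
\end{itemize}
For $p\ne0$, use Lemma~\ref{l:ir} in the direction with the largest
$|\hat p_\mu|$. This gives
\[
b_*^2\,\widetilde G_q(p)\le\frac{\rm const}{\hat p^2}
+2\sum_\mu\widetilde G_{b_\mu-b_*q}(p).
\]
Regard each $V^{-1}\widetilde G(p)$ as a measure on the Brillouin zone. By (iii),
and because $1/\hat p^2$ is integrable, the right-hand side converges weakly to a
measure with no atom at $p=0$. By (ii), the measure of $q$ converges weakly to
one with an atom of mass $\ell$ at $p=0$. That atom must therefore come from the
zero mode itself:
\[
V^{-1}\widetilde G_q(0)\to\ell .
\]
Since $\langle n\rangle\to0$ by (a), we may replace $q$ by $Q$ when $N\ge3$. It
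remains to verify (i)--(iii) and to compute $\ell$.

\paragraph{Large $N$ at fixed $a$.}
Property (i) follows from (\ref{b}) and $|v_x|\le6\beta$. Assume $\beta\to K$.
By (\ref{tilt}) with $\tau=\pm1/(2\sqrt N)$, $u_x\to6K-1$ in probability. The
last statement of Lemma~\ref{l:up} and the chessboard estimate bound the mean of
$e^{cN\kappa(1-\cos F_p)}$ on a long cube, uniformly in $N$. So $F_p\to0$ in
probability. In an axial gauge based at the origin, every fixed link variable
then tends to $1$.

Let $y$ be a vector of bounded norm that does not depend on $z_x$, and put
$X=\re\bar y\cdot z_x$. The operator
$\mathcal A=\Delta_{\rm sphere}+2N\nabla u_x\cdot\nabla$ is symmetric for the
conditional law of $z_x$. We have
\[
Y:=\frac{\mathcal AX}{2N}=\re\,\bar y\cdot\Big[v_x-\Big(1+u_x-\frac1{2N}\Big)z_x\Big],
\qquad\langle Y^2\rangle=-\frac{\langle\nabla Y\cdot\nabla X\rangle}{2N}\to0 .
\]
Take $y=z_{x'}$ and $y=iz_{x'}$ with $x'\ne x$, and also $y=iv_x$. Together with
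$u_x\to6K-1$, this shows that any limit in law of the array
$\Sigma_{xx'}=\bar z_{x'}\cdot z_x$ satisfies, almost surely,
\[
-K\Delta_x\Sigma_{xx'}=\delta_{xx'},\qquad|\Sigma_{xx'}|\le1,\qquad\Sigma_{xx}=1 .
\]
Bounded harmonic functions on $\mathbb Z^3$ are constant, so
\[
\Sigma_{xx'}=1-\frac{K_c}K+\frac1K\int_p\frac{e^{ip\cdot(x-x')}}{\hat p^2}.
\]
This proves (ii) with $\ell=(1-K_c/K)^2$.

For neighbors, $\Sigma_{xx'}=1-1/(6K)$. Up to terms that vanish in mean square,
(\ref{b}) therefore reads
\[
b=K(z_xz_x^\dagger+z_{x'}z_{x'}^\dagger)
-(K+\tfrac13)(z_xz_{x'}^\dagger+z_{x'}z_x^\dagger).
\]
The coefficients add up to $b_*=-2/3$. The limiting two-point function of
$b-b_*q$ is thus a combination of products of two $\Sigma$'s whose coefficients
add up to zero. Each product tends to $\ell$ at infinity, which proves (iii).

\paragraph{Small $a$ at fixed $N$.}
Now $\beta\to\infty$, and constants may depend on $N$. By (a) and
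(\ref{bimodal}), $\langle n\rangle\le Ce^{-c\beta}$. All observables used here
are bounded by powers of $\beta$, so short sites can be neglected.

For constant $K\ge2$ we have
\[
e^{-6NKV}Z[K]=K^{-(N+1/2)V}e^{O(V)} .
\]
For the lower bound, use (\ref{orbit}) with $\theta_0=K^{-1/2}$, and keep all
$z_x$ within $K^{-1/2}$ of a fixed vector. For the upper bound, drop $\chi$ and
write the link weight as $e^{-NK|\sigma z_y-z_x|^2}$. Its integral over $\sigma$
is at most $CK^{-1/2}\exp[-cK(1-|\bar z_x\cdot z_y|^2)]$. Integrating the $z$'s
along a spanning tree then gives $CK^{1-N}$ per site.

Put $Y_{xy}=\sqrt{N\beta}\,(\sigma_{xy}z_y-z_x)$. Comparing $K=\beta/2$ with
$K=\beta$ in the chessboard estimate bounds the mean of $e^{|Y|^2/8}$ on a long
cube. So all moments of $Y$ are bounded, and (i) follows from (\ref{b}).

Rotate $z_0$ to the first axis, choosing the remaining U($N-1$) frame at random.
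Fix the gauge by $z_x^1>0$. Write the other components of $z_x$ as
$\pi_x/\sqrt{N\beta}$, and put $\theta=A/\sqrt{N\beta}$. Near the origin,
$Y=(iA,\nabla\pi)+o(1)$ and the constraint is inactive. Along a subsequence,
$(A,\nabla\pi)$ converges in law and with all moments. The limit is translation
invariant, because moving the origin changes the frame only by an element of
U($N-1$) and a rotation that tends to the identity. Its local conditional laws
are those of the action $\sum(A^2+|\nabla\pi|^2)$.

Hence the $A$'s are independent Gaussians of variance $1/2$, independent of
$\nabla\pi$. Conditioning on the exterior of larger and larger boxes writes
$\nabla\pi$ as the gradient of a free field plus an independent stationary field
with harmonic components (compare Ref.~\cite{FS}). The latter has finite
variance. Its spectral measure is therefore concentrated at $p=0$, and it is a
random constant $t_\mu$.

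For odd $k$, reflection positivity gives
$\langle\Tr\nabla_\mu Q_0\nabla_\mu Q_{k\hat\mu}\rangle\le0$. Multiply by
$N\beta$, pass to the limit, and let $k\to\infty$. The result is
$2\,\mathbb E|t_\mu|^2\le0$. So $\nabla\pi$ is a free-field gradient, with
variance $1/3$ per link and complex component, and with decaying correlations.

In the limit, $q$ is constant in space. This gives (ii), with $\ell=1-1/N$ for
$N\ge3$ and $\ell=2/3$ for $N=2$. For $N\ge3$, $Nb$ tends to the traceless part
of $YY^\dagger+(|Y|^2-N+1)zz^\dagger$. Hence $b$ has mean $b_*q$, with
\[
b_*=\frac1N\Big[\frac16+\frac12+\frac{N-1}3-(N-1)\Big]=-\frac{2(N-2)}{3N}\ne0 .
\]
For $N=2$, the vector $\operatorname{Im}(\bar zT^iv)/\sqrt\beta$ has variance
$1/4$ along $s$ and $1/12$ in each transverse direction, so $b_*=1/6$. In both
cases $b-b_*q$ is a centered quadratic function of a Gaussian field with decaying
correlations. Wick's theorem gives (iii). \qed

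\subsection{Weaker length fluctuations}\label{s:weak}

Part (a) produces points at which $\Var n$ is close to $1/4$. This is impossible
when $N\delta^2$ is small. Indeed, for $N\delta^2\le1$, every $\alpha>0$ and every
$\beta\in I'$,
\begin{equation}
\Var n\le C\sqrt N\,\delta+1/V .
\label{weak}
\end{equation}
To prove this, note that the conditional log-odds for $x$ to be short, given all
other variables, is $\ln\alpha-2N(1-a)u_x/\sqrt{r_x}$. Apply the second bound in
(\ref{tilt}) with $\tau=\pm1/(2\sqrt N)$. It shows that $u_x/\sqrt{r_x}$ differs
from $6\beta-1$ by at most $C/\sqrt N$ in mean. So the conditional probability
differs from a constant $n_0$ by at most $C\sqrt N\delta$ in mean. If $n_x$ is the
indicator that $x$ is short, then
$|\langle(n_x-n_0)(n_y-n_0)\rangle|\le C\sqrt N\delta$ for $x\ne y$. Summing over
$x$ and $y$ gives (\ref{weak}).

\section{Conclusions}\label{s:con}

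We have proved that the MF CP$^{N-1}$ model with two field lengths has a
first-order transition for every $N\ge2$, for an explicit interval of $\alpha$,
provided that $N\ln^2a$ is large. Up to the value of the constant, this condition
is also necessary for the coexistence of an almost entirely long and an almost
entirely short phase in the range of $\beta$ considered.

For large $N$, or for small $a$, this is the transition at which the global
symmetry breaks. If $a$ is close to $1$ and $N$ is large, the latent heat is of
order $1-a$ and the jump of $\langle\mu_2\rangle$ is of order $(1-a)^2$. The
correlation length of $Q$ on the disordered side stays below $C/(1-a)$. The
scenario proposed in Ref.~\cite{BPV}, a discontinuous transition that weakens
with the length fluctuations, is thus realized in infinite volume and at finite
$N$.

Several questions remain open. We have not evaluated the constants, and the
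theorem does not apply to the two-length simulations of Ref.~\cite{BPV}, for
which $N\delta^2\approx0.17$ and $1.1$. It does not determine the order of the
transition for a quartic potential or for fixed length. For $N=2$ we detect the
broken symmetry through the quadrupole, and have not proved that $Q$ itself
condenses. Lemma~\ref{l:ir} holds for any distribution of the lengths, so it may
be useful for the other MF models as well.

\end{document}
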